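\documentclass[a4paper, 11pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\df}{\operatorname{def}}
\newcommand{\ee}{\mathrm{e}}
\numberwithin{equation}{section}

\begin{document}

\title{The Brown--Erd\H{o}s--S\'os conjecture in almost all quasigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Brown--Erd\H{o}s--S\'os conjecture is equivalent to the assertion that every dense subset of the multiplication table of a large quasigroup contains $k$ triples on $k+3$ elements. This is known for groups, which form a vanishing proportion of all quasigroups. We prove it for almost all quasigroups and every $k$, with a power saving: the number of triples needed is $n^{2-\Theta(1/k)}$. The value $k+3$ cannot be lowered, and we determine exactly which configurations are forced. For an arbitrary Latin square we show that any four fifths of its entries contain $k$ triples on $k+3$ vertices. Finally, we construct triple systems with $n^{2-o(1)}$ edges which have no three edges on six vertices and, unlike those coming from groups, no $k$ edges on $k+2$ vertices for any $k\ge2$ up to a prescribed bound.
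\end{abstract}

\maketitle

\section{Introduction}

How many edges force a hypergraph to contain a small piece that is unusually dense? For triple systems the central question of this kind was posed more than fifty years ago. A \emph{$(v,k)$-configuration} is a set of $k$ edges covering at most $v$ vertices.

\begin{conj}[Brown--Erd\H{o}s--S\'os \cite{BES}]\label{conj:BES}
For every $k\ge3$, a $3$-uniform hypergraph on $n$ vertices without a $(k+3,k)$-configuration has $o(n^2)$ edges.
\end{conj}

The only case settled in the literature is $k=3$, the theorem of Ruzsa and Szemer\'edi \cite{RSz}. For general $k$, Conlon, Gishboliner, Levanzov and Shapira \cite{CGLS} proved the statement with $k+O(\log k/\log\log k)$ vertices. Gowers and Long \cite{GL} conjectured that $k+4$ vertices already give a bound of the form $O(n^{2-\varepsilon})$, and Janzer, Methuku, Milojevi\'c and Sudakov \cite{JMMS} obtained such a bound for $k+O(\log k)$ vertices.

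A \emph{quasigroup} is a set with a binary operation whose table is a Latin square. Solymosi \cite{Sol} noted that Conjecture~\ref{conj:BES} can be restated as follows.

\begin{conj}\label{conj:quasi}
Let $k\ge 3$ and $c>0$, and let $\Gamma$ be a quasigroup of sufficiently large order $n$. Then any $cn^2$ triples of the form $(a,b,ab)$ include $k$ whose entries lie in a set of $k+3$ elements.
\end{conj}

He proved the case $k=4$ for groups. Nenadov, Sudakov and Tyomkyn \cite{NST} and, independently, Long \cite{Long} then proved Conjecture~\ref{conj:quasi} for all groups and all $k$, by finding $k$ triples on only $O(\sqrt k)$ elements; see also Wong \cite{Wong}. Their arguments rest on large abelian subgroups and give no information about a typical quasigroup.

Our main result covers the typical case. \emph{Almost all} refers to a proportion $1-o(1)$ of the quasigroups on $[n]$, as $n\to\infty$.

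\begin{theorem}\label{thm:main}
For every $k\ge3$ there are $K,\kappa>0$ such that almost all quasigroups of order $n$ have the following properties.
\begin{enumerate}
\item[(i)] Any $Kn^{2-1/(3k)}\log^2n$ triples $(a,b,ab)$ include $k$ on at most $k+3$ elements.
\item[(ii)] Some $\kappa n^{2-1/(k-1)}$ triples include no $k$ on at most $k+3$ elements.
\item[(iii)] Some $\kappa n^2$ triples include no $k$ on at most $k+2$ elements.
\end{enumerate}
Moreover, for fixed $c>0$, the proportion of quasigroups of order $n$ violating the conclusion of Conjecture~\ref{conj:quasi} is at most $n^{-(c/(3k)-o(1))n^2}$.
\end{theorem}

Thus $k+3$ is exactly the right number of elements for a typical quasigroup, and the power saving proposed by Gowers and Long sets in one element earlier than in their conjecture.

We can also say which configurations are responsible. From now on we regard a Latin square as a tripartite hypergraph whose vertices are the rows, columns and symbols. A \emph{configuration} is a tripartite $3$-uniform hypergraph without isolated vertices which is \emph{linear}, meaning that two edges share at most one vertex. Copies are required to respect the parts. We identify a configuration $F$ with its edge set and write $\df(F)=v(F)-|F|$, where $v(F)$ is the number of vertices covered. Call $F$ \emph{sparse} if $\df(F')\ge3$ for every $F'\subseteq F$ with $|F'|\ge2$.

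\begin{theorem}\label{thm:class}
Let $F$ be a configuration with at least two edges. If $F$ is sparse, then there is $\varepsilon>0$ such that in almost all Latin squares of order $n$ any $n^{2-\varepsilon}$ entries contain a copy of $F$. If $F$ is not sparse, then almost all Latin squares of order $n$ have $\Omega(n^2)$ entries containing no copy of $F$.
\end{theorem}

The analogous Tur\'an problems in binomial random hypergraphs are well studied; see Conlon and Gowers \cite{CG}, Schacht \cite{Sch}, and, for triangles, Nie, Spiro and Verstra\"ete \cite{NSV}. Like much of the later work on those problems, our proof uses hypergraph containers \cite{BMS,ST}.

For an arbitrary Latin square we can treat high densities. Improving on Santos and Tyomkyn \cite{SaT}, Gishboliner and Solymosi \cite{GS} showed that linear triple systems of sufficiently high density satisfy Conjecture~\ref{conj:BES}. In a Latin square their theorem needs a proportion $\frac{k-2}{k-1}+o(1)$ of the entries, which tends to $1$ with $k$. We obtain a proportion independent of $k$.

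\begin{theorem}\label{thm:dense}
Let $k\ge3$ and $n\ge3k^3$. Every partial Latin square of order $n$ with at least $\frac45n^2$ entries contains a $(k+3,k)$-configuration.
\end{theorem}

Our last result concerns the lower bound. Erd\H{o}s, Frankl and R\"odl \cite{EFR} asked whether, for every $k$, there are triple systems with $n^{2-o(1)}$ edges and no $(k+3,k)$-configuration. Kong, Shangguan and Wang \cite{KSW} recently confirmed this for $k\le11$. For large $k$ the local density of groups is an obstacle: any $n^{2-o(1)}$ triples from a group include $t^3$ triples on $3t^2$ elements, for every fixed $t$ (see Section~\ref{sec:remarks}). We show that the Ruzsa--Szemer\'edi construction can be freed from all such dense pieces.

\begin{theorem}\label{thm:girth}
For every $g\ge3$ there is $C$ such that, for all large $n$, some linear tripartite hypergraph on $n$ vertices with at least $n^2\exp(-C(\log n)^{2/3})$ edges contains no $(6,3)$-configuration and no $(k+2,k)$-configuration with $2\le k\le g$.
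\end{theorem}

In particular, local sparsity of a triple system does not by itself give the power saving of Theorem~\ref{thm:main}(i).

These results fall short of deciding Conjecture~\ref{conj:BES} for any new value of $k$, and they do not improve the bounds of \cite{CGLS,JMMS} for general hypergraphs.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:class}}

We use two standard tools. The first is the container theorem, in the following consequence of \cite[Corollary 3.6]{ST}.

\begin{theorem}\label{thm:cont}
For every $k\ge2$ there is $K_0$ with the following property. Let $\mathcal H$ be a $k$-uniform hypergraph with $N$ vertices and average degree $d>0$, and let $0<\varepsilon\le1/2$ and $0<\tau\le1/K_0$. Suppose that, for $2\le j\le k$, every $j$ vertices lie in at most $\varepsilon d\tau^{j-1}/K_0$ edges. Then there is a family $\mathcal C$ of vertex sets, each spanning at most $\varepsilon e(\mathcal H)$ edges, such that every independent set lies in a member of $\mathcal C$ and
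$$\log|\mathcal C|\le K_0\tau N\log(1/\tau)\log(1/\varepsilon).$$
\end{theorem}

The second consists of the classical permanent bounds; see \cite[Chapters 11 and 17]{LW}. By Bregman's theorem, a bipartite graph with positive degrees $d_1,\dots,d_n$ on one side has at most $\prod_i(d_i!)^{1/d_i}$ perfect matchings. By the Egorychev--Falikman theorem, there are at least $(n!)^{2n}/n^{n^2}\ge(n/\ee^2)^{n^2}$ Latin squares of order $n$.

Throughout this section $L\subseteq[n]^3$ is a uniformly random Latin square. Estimates of the following type have been used before, for instance by Kwan and Sudakov \cite{KS}.

\begin{lemma}\label{lem:spread}
Uniformly over $S\subseteq[n]^3$, we have
$$\Pr(S\subseteq L)\le(\ee^2/n)^{|S|}\exp(O(n\log^2n)).$$
\end{lemma}

\begin{proof}
We may assume that $S$ is a partial Latin square. Number the rows so that $s_1\ge\dots\ge s_n$, where $s_i$ is the number of entries of $S$ in row $i$, and fill them in this order. When we reach row $i$, each column has $n-i+1$ unused symbols, and $s_i$ of the columns allow at most one. With $\varphi(t)=(t!)^{1/t}$, Bregman's theorem leaves at most $\varphi(n-i+1)^{n-s_i}$ choices for this row.

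Put $\Lambda=\frac1n\sum_{t=1}^n\log\varphi(t)$. Since $\varphi$ is increasing, Chebyshev's sum inequality gives $\sum_is_i\log\varphi(n-i+1)\ge|S|\Lambda$. So at most $\exp((n^2-|S|)\Lambda)$ Latin squares contain $S$. From $t!\le\ee t(t/\ee)^t$ we get $\Lambda\le\log n-2+O(\log^2n/n)$. Dividing by $(n/\ee^2)^{n^2}$ proves the lemma.
\end{proof}

For a configuration $F$ and a set $W\subseteq[n]^3$, let $\hom(F,W)$ count the maps from the vertices of $F$ that respect the parts and send edges into $W$. Say that $s$ is an \emph{exponent for $F$} if
\begin{equation}\label{eq:hom}
\hom(F,W)\ge p^sn^{v(F)}\qquad\text{whenever } W\subseteq[n]^3\text{ and }|W|=pn^3.
\end{equation}
Every $F$ has an exponent. Indeed, if its parts have sizes $x,y,z$, then three applications of Jensen's inequality give \eqref{eq:hom} with $s=xyz$ for the complete tripartite hypergraph on these parts, and hence for $F$.

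\begin{lemma}\label{lem:upper}
Let $F$ be a sparse configuration with $k\ge2$ edges and exponent $s$, and put $\gamma=\min\{\frac1{3k},\frac2{3s}\}$. There is $K$ such that, for large $n$ and every integer $m\ge Kn^{2-\gamma}\log^2n$, the probability that $L$ has $m$ entries containing no copy of $F$ is at most $(Kn^{2-\gamma}/m)^m$.
\end{lemma}

\begin{proof}
Write $v=v(F)$. Let $\mathcal H$ be the $k$-uniform hypergraph on $[n]^3$ whose edges are the copies of $F$. It has $\Theta(n^v)$ edges and average degree $d=\Theta(n^{v-3})$. As $F$ is sparse, any $j\ge2$ triples of a copy cover at least $j+3$ vertices. Hence any $j$ triples lie in $O(n^{v-j-3})=O(dn^{-j})$ copies.

Set $\varepsilon=n^{-2/3}$ and $\tau=n^{-1-\gamma}$. For $2\le j\le k$ we have
$$\varepsilon\tau^{j-1}=n^{-j+1/3-\gamma(j-1)}\ge n^{-j+1/(3k)},$$
so Theorem~\ref{thm:cont} applies when $n$ is large. It gives a family $\mathcal C$ with $\log|\mathcal C|=O(n^{2-\gamma}\log^2n)$ such that every $F$-free subset of $[n]^3$ lies in some $W\in\mathcal C$.

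Each $W\in\mathcal C$ contains $O(n^{v-2/3})$ copies of $F$, and only $O(n^{v-1})$ maps are not injective. So $\hom(F,W)=O(n^{v-2/3})$, and \eqref{eq:hom} yields $|W|=O(n^{3-\gamma})$. By Lemma~\ref{lem:spread}, the probability in question is at most
$$\sum_{W\in\mathcal C}\binom{|W|}{m}\Big(\frac{\ee^2}{n}\Big)^m\ee^{O(n\log^2n)}\le\Big(\frac{O(n^{2-\gamma})}{m}\Big)^m\exp\big(O(n^{2-\gamma}\log^2n)\big).$$
If $K$ is large, the last factor is at most $\ee^m$ and the lemma follows.
\end{proof}

The lower bounds come from the deletion method. Lemma~\ref{lem:spread} is informative only for large sets, so we count disjoint families of configurations rather than single ones.

\begin{lemma}\label{lem:lower}
Let $k\ge3$ and $v\in\{k+2,k+3\}$. With probability $1-o(1)$, the square $L$ has $\Omega(n^{2-(v-k-2)/(k-1)})$ entries containing no $(v,k)$-configuration.
\end{lemma}

\begin{proof}
Let $\theta=\eta n^{-(v-k-2)/(k-1)}$, where $\eta>0$ is a small constant. Retain each cell of $L$ independently with probability $\theta$, and call the resulting set $S$. With probability $1-o(1)$ we have $|S|\ge\theta n^2/2$.

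At most $Mn^v$ sets of $k$ triples in $[n]^3$ cover at most $v$ vertices, where $M$ depends only on $k$. Put $t=\lceil\theta n^2/(4k)\rceil$. By Lemma~\ref{lem:spread}, the expected number of families of $t$ edge-disjoint $(v,k)$-configurations in $S$ is at most
$$\frac{(Mn^v)^t}{t!}\Big(\frac{\ee^2\theta}{n}\Big)^{kt}\ee^{O(n\log^2n)}\le\big(4kM\ee^{2k+1}\eta^{k-1}\big)^t\ee^{O(n\log^2n)}.$$
For small $\eta$ this is $o(1)$, because $t=\Omega(n^{3/2})$. So with probability $1-o(1)$ a maximal edge-disjoint family has fewer than $t$ members. Deleting all its triples leaves at least $\theta n^2/4$ entries and no $(v,k)$-configuration.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
If $F$ is sparse, apply Lemma~\ref{lem:upper} and take any $\varepsilon<\gamma$. Otherwise $F$ contains a $(k+2,k)$-configuration for some $k\ge2$. Linearity forces $k\ge3$, and Lemma~\ref{lem:lower} applies.
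\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $P_k$ be the configuration with two symbols $z_0,z_1$, further vertices $u_0,\dots,u_k$ which are alternately rows and columns, and edges $\{u_{i-1},u_i,z_{i\bmod2}\}$ for $1\le i\le k$. It has $k$ edges and $k+3$ vertices. Any $j\ge2$ of its edges cover at least $j+1$ of the $u_i$, so they cover at least $j+3$ vertices if both symbols occur. If only one symbol occurs, they cover $2j+1\ge j+3$ vertices. Thus $P_k$ is sparse.

We claim that $2k$ is an exponent for $P_k$. Let $|W|=pn^3$. For $z,z'\in[n]$, let $G_{z,z'}$ be the bipartite graph of pairs $(a,b)$ such that both $(a,b,z)$ and $(a,b,z')$ lie in $W$, and let $q_{z,z'}$ be its density. By the Cauchy--Schwarz inequality, the average of $q_{z,z'}$ is at least $p^2$. Paths satisfy Sidorenko's inequality \cite{Sid}, so $G_{z,z'}$ has at least $q_{z,z'}^kn^{k+1}$ walks of length $k$ starting at a row. Each such walk gives a homomorphism of $P_k$, and convexity yields $\hom(P_k,W)\ge p^{2k}n^{k+3}$.

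We may therefore apply Lemma~\ref{lem:upper} with $\gamma=1/(3k)$. The entries of a copy of $P_k$ lie in a set of at most $k+3$ elements of the quasigroup. This proves (i), and the choice $m=\lceil cn^2\rceil$ proves the last assertion of the theorem.

For (ii) and (iii), take the set $S$ given by Lemma~\ref{lem:lower}. At most $3n$ triples $(a,b,ab)$ have two equal entries. A random partition shows that we can write $[n]=\Gamma_1\cup\Gamma_2\cup\Gamma_3$ so that at least $(|S|-3n)/27$ triples of $S$ lie in $\Gamma_1\times\Gamma_2\times\Gamma_3$. In these triples no element plays more than one of the roles of row, column and symbol. Hence no $k$ of them lie on at most $v$ elements.
\end{proof}

\section{Proof of Theorem \ref{thm:dense}}

Let $S$ be a partial Latin square of order $n$ with $m\ge\frac45n^2$ entries, and suppose that it has no $(k+3,k)$-configuration. A \emph{cherry} is a pair of intersecting edges. A \emph{triangle} is a set of three edges which meet pairwise in three distinct vertices, its \emph{corners}. The corners lie in three different parts. Let $s$ and $t$ be the numbers of cherries and triangles in $S$.

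Declare two cherries adjacent if they lie in a common triangle. This is the bow-tie graph of Shapira and Tyomkyn \cite{ShT}. For a component $\mathcal K$, let $E(\mathcal K)$ be the set of edges appearing in its cherries. Exploring $\mathcal K$ from any cherry $\{f_1,f_2\}$, we can list $E(\mathcal K)$ as $f_1,f_2,f_3,\dots$ so that each $f_i$ with $i\ge3$ has at least two vertices in earlier edges. Every initial segment then has $\df\le3$, and so $|E(\mathcal K)|<k$.

Call $\mathcal K$ \emph{free} if $\df(E(\mathcal K))=3$. Equivalently, each $f_i$ with $i\ge3$ brings exactly one new vertex.

\begin{claim}\label{cl:few}
Every edge lies in fewer than $k$ cherries belonging to components that are not free.
\end{claim}

\begin{proof}
Suppose that an edge $f_1$ lies in $k$ such cherries. Starting from $U=\{f_1\}$, we enlarge $U$ one edge at a time, keeping $\df(U)\le3$ always and $\df(U)\le2$ at the end of each round. On reaching $k$ edges we obtain a contradiction.

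At the start of a round $|U|<k$, so one of the $k$ cherries has the form $\{f_1,f_2\}$ with $f_2\notin U$. List the edges of its component starting from $f_1,f_2$, and let $F$ be the shortest initial segment with $\df(F)=2$. Apart from the last edge, every edge of $F$ after the second brings a new vertex. So any two or more edges of $F$ other than the last have $\df\ge3$, and every non-empty subset of $F$ has $\df\ge2$.

Add the edges of $F\setminus U$ in order. The edge $f_2$ raises $\df$ by at most one, and no later edge raises it. Since $f_1\in U\cap F$, at the end we have
$$\df(U\cup F)\le\df(U)+\df(F)-\df(U\cap F)\le2.\qedhere$$
\end{proof}

\begin{claim}\label{cl:tree}
A free component with $s'$ cherries and $t'$ triangles satisfies $2t'\le s'-1$.
\end{claim}

\begin{proof}
Fix a list $f_1,f_2,\dots$ as above. Assign to each triangle the two cherries that contain its last edge $f$. Then $\{f_1,f_2\}$ is never assigned, and it suffices to show that an assigned cherry $\{f,f'\}$, with $f'$ earlier than $f$, determines its triangle.

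The edge $f$ has exactly two vertices $x,y$ in earlier edges, and these must be corners. Say $x\in f'$. The third corner is the vertex $z$ of $f'$ in the part containing neither $x$ nor $y$. By linearity, the third edge is the unique edge through $y$ and $z$.
\end{proof}

A component has fewer than $k^2$ cherries, and a cherry lies in at most two triangles. By Claim~\ref{cl:few}, the components that are not free contain at most $kn^2$ cherries, and hence at most $kn^2$ triangles. Together with Claim~\ref{cl:tree}, this gives
\begin{equation}\label{eq:up}
2t\le(1-k^{-2})s+2kn^2.
\end{equation}

For the opposite inequality, consider an edge $f$ and a vertex $w\notin f$. Let $N(f,w)$ be the number of vertices of $f$ that lie in an edge with $w$. Then $N(f,w)\le2$, the sum of all $N(f,w)$ is $4s$, and exactly $3t$ pairs have $N(f,w)=2$. There are fewer than $3nm$ pairs, so $3t\ge4s-3nm$. By convexity,
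\begin{equation}\label{eq:cherries}
s\ge\frac{3m^2}{2n}-\frac{3m}2 ,
\end{equation}
and therefore $3nm\le\frac{2n^2}{m}(s+\frac32m)\le\frac52s+3n^2$. It follows that $2t\ge s-2n^2$.

Comparing with \eqref{eq:up}, we get $s\le k^2(2k+2)n^2\le\frac83k^3n^2$. On the other hand, \eqref{eq:cherries} gives $s\ge\frac{24}{25}n^3-\frac32n^2$. These bounds are incompatible for $n\ge3k^3$. \qed

\section{Proof of Theorem \ref{thm:girth}}

In a linear hypergraph the $(6,3)$-configurations are exactly the triangles. By \cite{RSz}, for every $m\ge2$ there is a linear tripartite hypergraph $R$ with parts of size $m$, no triangle, and at least $m^2\exp(-C_0\sqrt{\log m})$ edges, where $C_0$ is absolute. We substitute $R$ into itself repeatedly. Triangles are excluded by looking at the first level on which their edges differ, as in \cite{KSW}. The new feature is that each block receives its own random partition, which prevents dense product configurations from accumulating.

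Define random tripartite hypergraphs $H_\ell$ with parts of size $m^\ell$ as follows. Let $H_0$ be a single edge. For $\ell\ge1$, split each of the three parts, independently and uniformly at random, into $m$ cells of equal size, indexed by the corresponding part of $R$. For each edge of $R$, place an independent copy of $H_{\ell-1}$ on its three cells. The distribution of $H_\ell$ is invariant under permutations of each part, and $H_\ell$ has exactly $|R|^\ell$ edges.

\begin{claim}
The hypergraph $H_\ell$ is linear and has no triangle.
\end{claim}

\begin{proof}
We use induction on $\ell$. Two edges sharing two vertices lie over the same edge of $R$, so they lie in one copy of $H_{\ell-1}$ and are equal.

Now suppose there is a triangle. Its corners lie in cells $\alpha,\beta,\gamma$ from different parts, and its edges lie over edges of $R$ containing $\alpha\beta$, $\beta\gamma$ and $\alpha\gamma$. If two of these coincide, they equal $\{\alpha,\beta,\gamma\}$, and by linearity so does the third. The triangle then lies in a copy of $H_{\ell-1}$. Otherwise $R$ has a triangle. Both are impossible.
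\end{proof}

For a configuration $F$, let $p_\ell(F)$ be the probability that a fixed injection of its vertices, respecting the parts, sends all its edges to edges of $H_\ell$. If there is no such injection, put $p_\ell(F)=0$. Fix $h\ge1$ and set $D=h(gm)^g$.

\begin{claim}\label{cl:prob}
Suppose that $F$ has $k\le g$ edges and that every non-empty $F'\subseteq F$ satisfies $\df(F')\ge2$. Then $p_\ell(F)\le D^{k-1}m^{-\ell k}$ for $0\le\ell\le h$.
\end{claim}

\begin{proof}
We use induction on $k$. For $k=1$ we have $p_\ell(F)=|R|^\ell m^{-3\ell}\le m^{-\ell}$.

Let $k\ge2$ and $\ell\ge1$, and expose the cells of $H_\ell$. For $F$ to be present, each of its edges must lie over an edge of $R$. This partitions $F$ into classes $F_1,\dots,F_r$, one for each edge of $R$ used, and the conditional probability that $F$ is present is $\prod_ip_{\ell-1}(F_i)$.

Any $j$ given vertices of a part fall into a given cell with probability at most $m^{-j}$. So the case $r=1$ has probability at most $|R|m^{-v(F)}\le m^{2-v(F)}\le m^{-k}$. If $r\ge2$, the induction hypothesis bounds the product by $D^{k-2}m^{-(\ell-1)k}$. Writing $q_\ell=m^{\ell k}p_\ell(F)$, we conclude that
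$$q_\ell\le q_{\ell-1}+m^kD^{k-2}.$$
Since $q_0=0$, this gives $q_\ell\le hm^kD^{k-2}\le D^{k-1}$.
\end{proof}

Call a configuration \emph{bad} if it has between $2$ and $g$ edges, satisfies $\df\le2$, and is minimal with these properties. Two edges have $\df\ge3$, and adding an edge lowers $\df$ by at most one. So a bad configuration has $\df=2$ and satisfies the hypothesis of Claim~\ref{cl:prob}. Let $M=M(g)\ge1$ bound the number of isomorphism types of bad configurations.

Put $N=m^h$, $\rho=|R|^h/N^2$ and $\theta=\rho/(2MD)$. Retain each edge of $H_h$ independently with probability $\theta$. The expected number of retained edges is $\theta\rho N^2$. The expected number of retained copies of a given bad configuration with $k$ edges is at most
$$N^{k+2}\cdot D^{k-1}N^{-k}\cdot\theta^k=\theta N^2(\theta D)^{k-1}\le\frac{\theta\rho N^2}{2M}.$$
Delete one edge from each retained bad configuration. For some outcome, at least
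$$\frac{\theta\rho N^2}{2}=\frac{\rho^2N^2}{4MD}$$
edges remain. They contain no triangle and no $(k+2,k)$-configuration with $2\le k\le g$.

Finally, take $h=\lceil(\log n)^{1/3}\rceil$ and $m=\lfloor(n/3)^{1/h}\rfloor$. Then $2^{-h}n/3\le N\le n/3$, while
$$\log(1/\rho)\le C_0h\sqrt{\log m}=O((\log n)^{2/3})\qquad\text{and}\qquad\log D=O_g((\log n)^{2/3}).$$
Adding isolated vertices completes the proof. \qed

\section{Concluding remarks}\label{sec:remarks}

Theorem~\ref{thm:girth} cannot be realised inside a group once $g\ge27$. Let $S$ consist of $pn^2$ triples from a group $\Gamma$ of order $n$, where $p=n^{-o(1)}$. The set
$$W=\{(x,y,z)\in\Gamma^3:(x^{-1}y,\,y^{-1}z,\,x^{-1}z)\in S\}$$
has density $p$. By Jensen's inequality, at least $p^{t^3}n^{3t}$ choices of $x_i,y_j,z_l$ with $i,j,l\in[t]$ have all $(x_i,y_j,z_l)$ in $W$. Only $O(n^{3t-1})$ choices make two of the corresponding triples of $S$ coincide. Any other choice gives $t^3$ triples on at most $3t^2$ elements.

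Theorem~\ref{thm:girth} also isolates what remains of the question of Erd\H{o}s, Frankl and R\"odl. Removing an edge with a vertex of degree one does not increase $\df$. So, for $3\le k\le g$, every $(k+3,k)$-configuration in our hypergraph contains one of minimum degree at least two with $\df=3$. We do not know how to exclude all of these.

In a typical quasigroup, Theorem~\ref{thm:main} locates the saving in the exponent between $1/(3k)$ and $1/(k-1)$. It would be interesting to determine it asymptotically. It would be more interesting still to find a checkable condition on an individual quasigroup which implies Theorem~\ref{thm:main}(i).

\end{document}
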